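\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sphere}{\mathbb S^{N-1}}
\newcommand{\al}{\alpha_{s,N}}
\newcommand{\gm}{\gamma_{s,N}}

\title[A short proof of the sharp fractional Trudinger--Moser inequality]{A short proof of the sharp Trudinger--Moser inequality in Sobolev--Slobodeckij spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Le and Wei recently proved the sharp Trudinger--Moser inequality in $W^{s,p}(\R^N)$, $0<s<1$, $sp=N$, including the endpoint, on all sets of finite measure. We give a short proof of their theorem, with an explicit constant depending only on $p$. After symmetrization, one application of H\"older's inequality bounds the sum of the values of the function at two radii, and the endpoint estimate follows from this bound by calculus. Moser's one-dimensional lemma is not needed. The sharp coefficient is computed in all dimensions from the volume of an inverted ball.
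\end{abstract}
\maketitle

\section{Introduction}
This note gives an elementary proof of the sharp Trudinger--Moser inequality for the Gagliardo seminorm
\begin{equation}\label{eq:seminorm}
 [u]_{s,p}^p=\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{2N}}\,dx\,dy,
 \qquad 0<s<1,\quad p=\frac Ns .
\end{equation}

We begin with the first-order case. Trudinger \cite{Trudinger} showed that functions in $W_0^{1,N}$ of a bounded domain are exponentially integrable, and Moser \cite{Moser} found the best coefficient. The hard part of Moser's theorem is the endpoint. He reduced it to the following lemma, which Jodeit extended to all $p>1$. Here and below $q=p/(p-1)$.
\begin{thmA}[Moser \cite{Moser}, Jodeit \cite{Jodeit}]
For every $p>1$ there is $C_p<\infty$ such that
\[
 \int_0^\infty\exp\Bigl(\Bigl(\int_0^\tau\phi\Bigr)^q-\tau\Bigr)d\tau\le C_p
 \qquad\text{whenever }\phi\ge0\text{ and }\int_0^\infty\phi^p\le1 .
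\]
\end{thmA}

For the seminorm \eqref{eq:seminorm}, an explicit upper bound for the best coefficient was obtained by Parini and Ruf \cite{PR} when $N\ge2$ and by Iula \cite{Iula} when $N=1$. Parini and Ruf asked whether their bound is optimal and whether the inequality holds at the endpoint. Both questions were settled affirmatively by Le and Wei \cite[Theorem~1.1]{LW}.

We keep the notation of \cite{LW}. Thus $\omega_N=|B_1|$, $S_N=N\omega_N$, and $X(\Omega)$ consists of the $u\in W^{s,p}(\R^N)$ with $u=0$ almost everywhere outside $\Omega$. Put
\begin{equation}\label{eq:constant}
 \gm=\frac{2S_N^2\Gamma(p+1)}{N!}\sum_{j=0}^\infty\frac{(N+j-1)!}{j!\,(N+2j)^p},
 \qquad \al=N\gm^{1/(p-1)},
\end{equation}
and
\begin{equation}\label{eq:K}
 c=(3/2)^{q-1}-1>0,\qquad K=2^q/c .
\end{equation}
The following is the theorem of Le and Wei, with the bound made explicit.
\begin{theorem}\label{th:main}
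Let $N\ge1$, $0<s<1$ and $sp=N$. If $\Omega\subset\R^N$ is measurable, $0<|\Omega|<\infty$, $u\in X(\Omega)$ and $[u]_{s,p}\le1$, then
\begin{equation}\label{eq:main}
 \frac1{|\Omega|}\int_\Omega\exp\bigl(\al|u|^q\bigr)\,dx\le(2K+1)\,e^{p+1}.
\end{equation}
If $\alpha>\al$ and $\Omega$ is a nonempty open set of finite measure, then $\int_\Omega\exp(\alpha|u|^q)\,dx$ is unbounded on $\{u\in C_c^\infty(\Omega):[u]_{s,p}\le1\}$.
\end{theorem}

The only result we quote in the proof is the standard rearrangement inequality below. As usual, $u^\star$ denotes the symmetric decreasing rearrangement of $|u|$.
\begin{thmB}[Almgren and Lieb {\cite[Theorem~9.2]{AL}}]
Let $N\ge1$, $0<s<1$ and $sp=N$. Then $[u^\star]_{s,p}\le[u]_{s,p}$ for all $u\in W^{s,p}(\R^N)$.
\end{thmB}

\subsection{Comparison with earlier proofs}
Le and Wei symmetrize, pass to the logarithmic radius, and majorize the resulting profile by a forward average. They differentiate the majorant and split the energy in two. One part bounds the derivative, by Jensen's inequality. The other pays for a linear extension of the majorant to a zero boundary value, by H\"older's inequality. Theorem A is then applied to the extended function. For $N\ge2$ they also give a longer proof without symmetrization \cite[Section~7]{LW}, based on a fundamental solution, a localization argument and the Adams inequality of Fontana and Morpurgo \cite{FM}.

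From \cite{LW} we take the reduction to the logarithmic radius, the moments $M$ and $b$ in \eqref{eq:moments}, and the idea of averaging over forward intervals. The new step is the two-point inequality \eqref{eq:two}, which comes from a single application of H\"older's inequality to the whole energy. It replaces the differentiation of the majorant, the splitting of the energy, the extension, and Theorem A itself. A reader who prefers to quote Theorem A will find in Remark \ref{rem:moser} that the first three of these steps are still unnecessary.

To pass from \eqref{eq:two} to an exponential integral, we bound the distance between two points of a sublevel set. This scheme is classical. It goes back to Garsia and is used by Adams \cite[Lemma~1]{Adams} and Marshall \cite[Section~3]{Marshall}. Li and Sun \cite[Lemma~2.4]{LS} recently obtained a bound of this kind for a dual functional from the stability of H\"older's inequality. Testing the sum of the two values makes the argument especially short, and it needs no derivative of the profile.

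Finally, we do not evaluate the radial kernel, which is done with Bessel and Legendre functions in \cite[Proposition~4.3]{PR} and with the Poisson kernel in \cite[Section~3]{LW}. Only its tail is needed, and the tail is given by the volume of a ball. The test functions for sharpness are smooth versions of Moser's, which were also used in \cite{PR,Iula,LW}.

Section \ref{sec:moser} contains the one-dimensional estimate. In Section \ref{sec:sharp} we reduce to it and prove Theorem \ref{th:main}. The other results of \cite{LW} are not considered here.

\section{A two-point inequality and the nonlocal Moser theorem}\label{sec:moser}
In this section $p>1$ is arbitrary, and $k\ge0$ is a measurable function on $(0,\infty)$ for which
\begin{equation}\label{eq:moments}
 M=\int_0^\infty h^pk(h)\,dh,\qquad b=\frac1M\int_0^\infty h^{p+1}k(h)\,dh
\end{equation}
are positive and finite. Write $\Delta_hw(r)=w(r+h)-w(r)$ and
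\[
 J(w)=\int_0^\infty\int_\R|\Delta_hw(r)|^p\,k(h)\,dr\,dh .
\]
Part (ii) below is the endpoint estimate of \cite[Theorem~2.1]{LW}, with an explicit constant.

\begin{theorem}\label{th:oned}
Let $w:\R\to[0,\infty)$ be nondecreasing, with $w=0$ on $(-\infty,0)$ and $J(w)\le1$. Put $W=M^{1/p}w$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
\item For $0\le t_1\le t_2$,
\begin{equation}\label{eq:two}
 \bigl(W(t_1)+W(t_2)\bigr)^q\le2^q(t_1+b)+t_2-t_1 .
\end{equation}
\item For every $\lambda>0$,
\begin{equation}\label{eq:oned}
 \lambda\int_0^\infty e^{\lambda(W(t)^q-t)}\,dt\le(2K+1)\,e^{\lambda b}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $w$ is nondecreasing and vanishes on $(-\infty,0)$, for $t\ge0$ and $h>0$ we have
\begin{equation}\label{eq:tele}
 h\,w(t)\le\int_t^{t+h}w(r)\,dr=\int_{-h}^t\Delta_hw(r)\,dr .
\end{equation}
Let $g_h=\mathbf1_{(-h,t_1)}+\mathbf1_{(-h,t_2)}$, so that $\int_\R g_h^q\,dr=2^q(t_1+h)+t_2-t_1$. Add \eqref{eq:tele} at $t_1$ and $t_2$, multiply by $h^{p-1}k(h)$ and integrate in $h$. H\"older's inequality for the measure $k(h)\,dr\,dh$, with $(p-1)q=p$, gives
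\begin{align*}
 M\bigl(w(t_1)+w(t_2)\bigr)
 &\le\int_0^\infty\int_\R\Delta_hw(r)\cdot h^{p-1}g_h(r)\,k(h)\,dr\,dh\\
 &\le J(w)^{1/p}\,M^{1/q}\bigl(2^q(t_1+b)+t_2-t_1\bigr)^{1/q}.
\end{align*}
This is \eqref{eq:two}.

(ii) Let $D(t)=t+b-W(t)^q$ for $t\ge0$. Taking $t_1=t_2$ in \eqref{eq:two} shows that $D\ge0$. We claim that
\begin{equation}\label{eq:level}
 |\{t\ge0:D(t)\le\ell\}|\le(2K+1)\,\ell\qquad(\ell>0).
\end{equation}
It is enough to show that any two points $t_1<t_2$ of this set with $t_1>(K+1)\ell$ satisfy $t_2-t_1\le K\ell$. Put $\sigma=t_1+b-\ell>K\ell$ and $d=t_2-t_1$. Then $W(t_1)^q\ge\sigma$ and $W(t_2)^q\ge\sigma+d$, so \eqref{eq:two} gives $\psi(d)\le2^q\ell$, where
\[
 \psi(z)=\bigl(\sigma^{1/q}+(\sigma+z)^{1/q}\bigr)^q-2^q\sigma-z .
\]
Now $\psi(0)=0$, and
\[
 \psi'(z)=\Bigl(1+\Bigl(\frac\sigma{\sigma+z}\Bigr)^{1/q}\Bigr)^{q-1}-1
\]
is positive for all $z\ge0$ and at least $c$ for $0\le z\le\sigma$. Hence $c\min(\sigma,d)\le2^q\ell$, that is, $\min(\sigma,d)\le K\ell$. As $\sigma>K\ell$, we get $d\le K\ell$, and \eqref{eq:level} follows. By the layer cake formula,
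\[
 \lambda\int_0^\infty e^{-\lambda D(t)}\,dt
 =\lambda^2\int_0^\infty|\{D\le\ell\}|\,e^{-\lambda\ell}\,d\ell\le2K+1,
\]
which is \eqref{eq:oned}.
\end{proof}

\begin{remark}\label{rem:moser}
If Theorem A is taken as known, then \eqref{eq:tele} gives the endpoint estimate at once. On $\R\times(0,\infty)$ put
\[
 d\mu=M^{-1}h^pk(h)\,dr\,dh,\qquad f(r,h)=\Delta_hW(r)/h,\qquad A_t=\{(r,h):-h<r<t\}.
\]
Then $\int f^p\,d\mu=J(w)\le1$ and $\mu(A_t)=t+b$. If $f^*$ is the decreasing rearrangement of $f$ with respect to $\mu$, then \eqref{eq:tele} yields
\[
 W(t)\le\int_{A_t}f\,d\mu\le\int_0^{t+b}f^* .
\]
Theorem A for $\phi=\lambda^{-1/p}f^*(\cdot/\lambda)$ now gives \eqref{eq:oned} with $C_p$ in place of $2K+1$, which is exactly the bound in \cite{LW}. This remark is not used below.
\end{remark}

\section{Radial reduction and the sharp coefficient}\label{sec:sharp}
Let $v(x)=w(-\log|x|)$ be a radial function. By symmetry, $[v]_{s,p}^p$ is twice the integral in \eqref{eq:seminorm} over $|x|<|y|$. Substituting $y=e^{-r}\theta$ and $x=e^{-r-h}\eta$, with $\theta,\eta\in\sphere$, we find
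\begin{equation}\label{eq:kernel}
 [v]_{s,p}^p=J(w),\qquad
 k(h)=2e^{-Nh}\int_{\sphere}\int_{\sphere}|\theta-e^{-h}\eta|^{-2N}\,d\eta\,d\theta .
\end{equation}
For $N=1$, surface measure means counting measure on $\{-1,1\}$.

To compute the moments of $k$, fix $\theta\in\sphere$ and $0<a<1$. The inversion $x\mapsto(x-\theta)/|x-\theta|^2$ has Jacobian of modulus $|x-\theta|^{-2N}$. It maps $B_a$ onto the ball that has the segment from $-\theta/(1+a)$ to $-\theta/(1-a)$ as a diameter. The radius of this ball is $a/(1-a^2)$. Therefore, for $h>0$ and $a=e^{-h}$,
\begin{align*}
 \int_h^\infty k&=2\int_{\sphere}\int_{B_a}\frac{dx\,d\theta}{|x-\theta|^{2N}}
 =2S_N\omega_N\Bigl(\frac a{1-a^2}\Bigr)^N\\
 &=\frac{2S_N^2}{N!}\sum_{j=0}^\infty\frac{(N+j-1)!}{j!}\,e^{-(N+2j)h}.
\end{align*}
Multiplying by $mh^{m-1}$ and using Tonelli's theorem, we obtain for real $m>N$ the convergent series
\[
 \int_0^\infty h^mk(h)\,dh=\frac{2S_N^2\Gamma(m+1)}{N!}\sum_{j=0}^\infty\frac{(N+j-1)!}{j!\,(N+2j)^m}.
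\]
Take $m=p$ and $m=p+1$ and compare the two series term by term. This gives
\begin{equation}\label{eq:Mb}
 M=\gm,\qquad Nb\le p+1 .
\end{equation}

\begin{proof}[Proof of \eqref{eq:main}]
Both $[u]_{s,p}$ and the left side of \eqref{eq:main} are invariant under dilations, so we may assume $|\Omega|=\omega_N$. Write $u^\star(x)=w(-\log|x|)$. Then $w$ is finite, nonnegative and nondecreasing, and it vanishes on $(-\infty,0)$. By Theorem B and \eqref{eq:kernel}, $J(w)\le1$. By \eqref{eq:Mb}, $\al w^q=NW^q$ with $W=M^{1/p}w$. Equimeasurability and Theorem \ref{th:oned} with $\lambda=N$ give
\[
 \frac1{|\Omega|}\int_\Omega e^{\al|u|^q}\,dx
 =N\int_0^\infty e^{N(W(t)^q-t)}\,dt\le(2K+1)\,e^{Nb}\le(2K+1)\,e^{p+1}.\qedhere
\]
\end{proof}

\begin{proof}[Sharpness in Theorem \ref{th:main}]
After a translation and a dilation we may assume $B_1\subset\Omega$. For $T>0$ choose $\varphi\in C_c^\infty((0,T+1))$ with $0\le\varphi\le1$ and $\int\varphi=T$, and let $w(t)=\int_{-\infty}^t\varphi$. Since $0\le\Delta_hw\le h$ and $\int_\R\Delta_hw\,dr=hT$, we have $\int_\R(\Delta_hw)^p\,dr\le h^pT$. Hence $J(w)\le MT$. By \eqref{eq:kernel}, the function
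\[
 u(x)=(MT)^{-1/p}\,w(-\log|x|),
\]
which belongs to $C_c^\infty(B_1)$, satisfies $[u]_{s,p}\le1$. On the ball of radius $e^{-T-1}$ about the origin, $u^q=TM^{-1/(p-1)}=NT/\al$. Consequently
\[
 \int_\Omega e^{\alpha u^q}\,dx\ge\omega_Ne^{-N}\exp\bigl(NT(\alpha/\al-1)\bigr),
\]
and for $\alpha>\al$ the right side tends to infinity with $T$.
\end{proof}

\end{document}
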